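\documentclass[onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\hmu}{h_\mu}
\newcommand{\EE}{{\bf E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\slope}{\operatorname{slope}}

\begin{document}

\title{The Memory of Weak Chaos:\\
A Forbidden Region and an Exact Curve in Complexity-Entropy Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complexity-entropy diagram plots the excess entropy $\EE$ against the
entropy rate $\hmu$ for a class of processes. For maps of the interval
these diagrams have been known mainly through simulation. We prove that
every chaotic logistic map with an invariant density obeys
$\EE\ge\log_2(1/\hmu)-C$, with a single constant $C$ for the whole family,
and that this is sharp up to the value of $C$. For the tent map we give
the diagram exactly. We prove that it is a continuous, nowhere
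differentiable curve and find its sharp local modulus of continuity,
$t\log^2(1/t)$. These results establish, in quantitative form, two features
that Feldman, McTague, and Crutchfield observed numerically.
\end{abstract}

\maketitle

{\bf
A heavily biased coin produces information slowly and remembers nothing.
Can a chaotic system do the same? For two standard models of chaos we show
that it cannot. Up to a fixed number of bits, each halving of the rate of
information production requires one more bit of shared information between
past and future. This was known at the special parameters where chaotic
bands merge. It holds equally in intermittency, inside periodic windows,
and in any nesting of these. Where the stored information can be found
exactly, it responds continuously to the control parameter but has no
derivative at any setting.
}

\section{Introduction}

The entropy rate $\hmu$ measures how fast a process creates information.
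The excess entropy $\EE$ measures how much information its past shares with
its future. (See Refs.~\cite{CP83,Gr86} for early work and Ref.~\cite{CF03}
for a review.) Neither determines the other \cite{Li91}, so any relation
between them within a model class says something about that class.

\subsection{Complexity-Entropy Diagrams of Maps}

Crutchfield and Young introduced diagrams of complexity against entropy and
analyzed the period-doubling route with them \cite{CY89,CY90}. At the tent
map's band mergings their analysis gives
\begin{equation}
\EE=\log_2(1/\hmu)\;. \label{merge}
\end{equation}
Feldman, McTague, and Crutchfield then surveyed many model classes and
concluded that the diagrams share no universal curve \cite{FMC08}. A central
piece of their evidence was a large empty region beneath the logistic map's
sampled points. They also noted that the tent map's curve looks continuous
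but not differentiable. Both observations were numerical. A finite sample
cannot settle either one, since the behavior of these maps changes on
arbitrarily fine parameter scales.

Analytical work has concentrated on special cases. These include fully
developed chaos \cite{SG86,Ka91} and processes with finitely many causal
states \cite{CEM09}. James, Burke, and Crutchfield computed related
information measures at tent parameters with a finite Markov partition, and
again found apparent nondifferentiability by simulation \cite{JBC14}.

There is also a rigorous theory of how the tent map's invariant density
depends on its slope. The density has $L^1$ modulus of continuity
$t\log(1/t)$ \cite{Ke82}. Averages of a fixed observable can fail to be
Lipschitz \cite{Ba07}, and their increments obey limit laws at typical
parameters \cite{LS15,Co16,LIL26}. The excess entropy is not such an average,
and we will see that it has a different modulus.

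\subsection{Deriving the Diagrams}

Our main result is that Eq.~(\ref{merge}) survives as a lower bound, up to
an additive constant, throughout the chaotic logistic family. The empty
region at low entropy is therefore real, and we obtain the growth rate of
its boundary. Our second result determines the tent map's diagram and its
roughness at every parameter.

Section \ref{measures} fixes notation and states the standard facts that we
use. Section \ref{diagrams} treats the two maps in turn, giving each result
first and its proof afterward. Section \ref{discussion} compares the
diagrams and notes what remains open.

\section{Entropy and Complexity Measures}
\label{measures}

\subsection{Entropy Rate and Excess Entropy}

Let $H(L)$ be the Shannon entropy of $L$ consecutive symbols of a stationary
binary process. Then \cite{CF03}
\begin{equation}
\hmu=\lim_{L\to\infty}\frac{H(L)}{L}\;,\qquad
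\EE=\lim_{L\to\infty}[H(L)-L\hmu]=I[\text{past};\text{future}]\;.
\end{equation}
Given the past, the next $L$ symbols have entropy exactly $L\hmu$.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if this holds both
ways. The positive constants $c$ and $C$ may change from line to line. An
interval $V'$ is \emph{well inside} $V$ if both components of
$V\setminus V'$ have length $\gtrsim|V'|$. Statements about random orbits
hold almost surely.

\subsection{Maps of the Interval}

After an affine change of coordinate, the logistic map is $f(x)=1-ax^2$ and
the tent map is $f(x)=1-a|x|$, with $a\le2$. The symbol at time $t$ is the
sign of $x_t$. The critical orbit is $c_n=f^n(0)$. A \emph{cylinder} is the
interval of points whose symbols begin with a given word. Orbits are drawn
from an absolutely continuous invariant probability measure $\mu$.

Each tent map with $a>1$ has exactly one such measure \cite{LY78}, and
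$\hmu=\log_2a$. Almost every logistic map has either such a measure or an
attracting cycle \cite{Ly02}. For logistic maps with such a measure we use
the following facts \cite{MS93}.

\begin{itemize}
\item All cycles are repelling, and distinct points of the invariant
interval have distinct symbol sequences. Time averages of Lebesgue measure
converge to $\mu$.
\item Iterates have negative Schwarzian derivative. Hence $|(f^n)'|$ has no
positive local minimum, and $|\psi'|^{-1/2}$ is concave for each inverse
branch $\psi$ of $f^n$.
\item Inverse branches extend univalently off the real line and obey the
\emph{Koebe principle}. On an interval well inside its domain, a branch has
bounded distortion and, after rescaling, bounded higher derivatives. It
preserves the relation ``well inside,'' with a constant independent of $n$.
\end{itemize}

\section{Complexity-Entropy Diagrams}
\label{diagrams}

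\subsection{Logistic Map}

\emph{There is a constant $C$ such that every logistic map with an
absolutely continuous invariant probability measure of positive entropy
satisfies}
\begin{equation}
\EE\;\ge\;\log_2(1/\hmu)-C\;. \label{main}
\end{equation}
\emph{At the band mergings, along which $\hmu\to0$, one also has
$\EE\le\log_2(1/\hmu)+C$.}

How could Eq.~(\ref{main}) fail? The biased coin shows the way: its sequences
consist of long periodic runs whose lengths cannot be foreseen. We first show
that this is the only obstacle. We then show that in a logistic map each
unforeseeable run is accompanied, on average, by many other long runs. Thus
such runs occupy little of the orbit. All constants in this subsection are
independent of the map and of the periodic word considered.

\subsubsection{Conditioning on the Past}

We may assume $\EE<\infty$. Consider the stationary two-sided orbit, and
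regard $f$ as a map of the real line. The $n$ symbols before time $t$ select
an inverse branch taking $x_t$ to $x_{t-n}$. Let $D_t$ be the largest open
interval on which all these branches are defined. Then $D_{t+1}$ is the image
of the part of $D_t$ on the same side of $0$ as $x_t$.

Given the past, $x_t$ has a positive density on $D_t$ whose $-1/2$ power is
concave. Such conditional densities go back to Ledrappier \cite{Le81}, and the
argument here is short. By martingale convergence, $\mu$ conditioned on a
length-$n$ cylinder approaches normalized Lebesgue measure in mean total
variation. The image of the latter under $f^n$ has density proportional to
$|\psi'|$. Since $\EE<\infty$, the laws of $x_t$ given $n$ past symbols
converge in total variation to its law given the whole past. Finally, a limit
of positive concave functions that is finite and positive at an interior point
is so on the whole open interval.

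In particular, $D_t$ lies in the support of $\mu$. Also, if $V'$ is well
inside $V\subset D_t$ and $V''$ is either component of $V\setminus V'$,
concavity gives
\begin{equation}
\Prob(x_t\in V'\,|\,\text{past})\lesssim\Prob(x_t\in V''\,|\,\text{past})\;.
\label{spread}
\end{equation}

Suppose instead that an open interval $V\ni x_t$ is not contained in $D_t$.
Pull it back along the past until it first contains $c_1$. One more step gives
an interval $W\ni x_{t-n}$, symmetric about $0$, with $f^n(W)\subset V$. We
call $W$ the \emph{fold} of $V$ and $t-n$ its \emph{fold time}. Two
observations will be used repeatedly.

\begin{itemize}
\item[(F1)] If the fold time precedes $t'\le t$, then all points of $D_{t'}$
on one side of $x_{t'}$ share the orbit's symbols from $t'$ to $t-1$ and land
in $V$ at time $t$. Indeed, that side pulls back into the segment from $0$ to
$x_{t-n}$, on which $f^n$ is monotone.
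\item[(F2)] If $V$ is symmetric about $0$, its fold time is itself a visit to
$V$. Indeed, $W$ and $V$ are nested, and invariance gives $\mu(W)\le\mu(V)$.
\end{itemize}

\subsubsection{Periodic Runs}

Let $w$ be a word of length $p$, taken up to rotation, that is not a power of
a shorter word. A \emph{run} is a maximal stretch of symbols agreeing with
$w^\infty$. Distinct runs of periods $p$ and $p'$ overlap in fewer than $p+p'$
symbols \cite{FW65}.

For the $p$ phases of $w^\infty$, the cylinders of length $p+1$ have disjoint
images under $x\mapsto|x|$, since $|x|$ determines all symbols but the first.
Call the phase nearest the origin \emph{phase $0$}, and rotate $w$ to begin
there. Reflecting the coordinate if necessary, we place this cylinder on the
positive side. Let $I_m=(l_m,r_m)$ be the cylinder of $w^m$, and let $G=f^p$.
The cylinders of the other phases avoid $(-r_2,r_2)$.

Let $M(x)$ be the number of $m\ge1$ with $x\in I_m$. The \emph{entry} of a run
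is its first time $t$ at phase $0$, and its \emph{size} is $M=M(x_t)$. Write
$\nu(M)$ for the rate per unit time of $w$-runs of size $M$. Call a run
\emph{free} if, at its entry, $D_t$ contains on each side of $x_t$ a point
$\xi$ with $|M(\xi)-M|\ge5$. If a run is not free, its size is within $4$ of
the value of $M(\cdot)$ at one end of $D_t$. The past then confines it to at
most $18$ values.

Set $T=\lceil1/\hmu\rceil$ and fix a large constant $m_*$. We may assume $T$
is large, since $\EE\ge0$. Call $w$ \emph{short} if $p\le T/m_*$. Let $Y$
consist of the next $T$ symbols and, if they lie in a run of a short word, the
number $Q$ of whole periods that the run lasts after them.

No value of $Y$ can recur within $T/m_*$ steps. If the $T$ symbols recur that
soon, both copies lie in one run of a short word, and their values of $Q$
differ. So each value has probability at most $m_*/T$, and
\begin{equation}
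\EE\ge H[Y]-H[Y|\text{past}]
\ge\log_2\frac{T}{m_*}-T\hmu-H[Q\,|\,\text{past, next $T$ symbols}]\;.
\label{reduce}
\end{equation}
Since $T\hmu\le2$, it remains to bound the last term.

The conditioning reveals $w$, the entry time $t$, and $D_t$. It therefore
suffices to describe $M$, which fixes $Q$ to within one. Runs that are not
free cost $O(1)$ bits. Suppose each free run is described in $O(\ell)$ bits,
where $\ell$ depends on the run. A run lasts at most $(M+2)p$ steps, so the
last term of Eq.~(\ref{reduce}) is
$\lesssim1+\sum_wp\,\langle M\ell\rangle_w$. Here $w$ ranges over short words,
and $\langle\cdot\rangle_w$ is the sum per unit time over free $w$-runs with
$M\ge T/p-2$. We will find descriptions for which
\begin{equation}
\langle M\ell\rangle_w\lesssim\sum_{M\ge cT/p}M\,\nu(M)\;, \label{budget}
\end{equation}
with $c$ independent of $m_*$.

This is enough. The runs on the right have length at least $cT$ and overlap in
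fewer than $2T/m_*$ symbols. For large $m_*$ they cover each time at most
twice. Thus the right side, multiplied by $p$ and summed over $w$, is at most
$2$, and Eq.~(\ref{main}) follows.

\subsubsection{The Geometry of a Run}

Fix a word with $I_{m_*-2}$ nonempty, and let $\phi$ be the inverse branch of
$G$ along it. For now suppose that $I_2$ is bounded. There are two kinds of
word.

A word is \emph{repelling} if $G$ has a fixed point $z\in I_1$. Then $G^2$ is
increasing on $I_2$ and moves points away from $z$. It follows that
$G(I_{m+1})=I_m$ for $m\ge2$, and that $l_3>0$. In particular, $c_1$ does not
follow $w^\infty$, in any phase, for $3p$ symbols.

Otherwise the word is a \emph{channel}, as in intermittency. Here $G$ is
increasing on $I_1$, since a decreasing $G$ would have a fixed point between
$x\in I_2$ and $G(x)$. It moves all points the same way, so all nonempty $I_m$
share their upstream end. That end reaches $0$ in fewer than $p$ steps. The
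phase at which it does so has a cylinder adjacent to $0$, and so is phase $0$.
Thus $I_m=(0,r_m)$ and $G(x)>x$. Let $N$ be the last $m$ with $I_m$ nonempty,
and put $r_m=0$ for $m>N$.

We claim that there is an integer $m_1\ge0$ with the following properties.

\begin{itemize}
\item[(G1)] If $m_1>0$, then $G$ is increasing on $I_1=(0,r_1)$. For
$6\le m\le m_1-2$ one has $r_m\ge2r_{m+1}$ and $G(0)>-r_m$.
\item[(G2)] For a repelling word put $V_j=(l_j,r_{j+m_1})$. Then $V_{j+8}$ is
well inside $V_j$ for $j\ge2$.
\item[(G3)] For a channel with $N>2m_1$ there are intervals
$V_j=(z-2^{-j}s,z+2^{-j}s)$, $j\ge1$, with $V_1\subset I_{12}\setminus I_{N-2}$.
Points of $(0,z)$ have $M\gtrsim N$. Points of $I_{m_1}\setminus V_j$ have
$\min\{N-M,M-m_1\}\lesssim2^j$.
\end{itemize}

\emph{Distortion.} We adapt the smallest-interval argument of renormalization
theory \cite[Sec.~VI.2]{MS93}. Put $I=I_5=(l,b)$ and $\Delta_j=f^j(I)$. For
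$1\le k\le p$ let $\psi_k$ be the inverse branch from $\Delta_k$ to
$\Delta_1$. Each finite end of its maximal domain is a point $c_i$ with $i<k$.
The gap between $c_i$ and $\Delta_k$ is the monotone image, under $f^i$, of the
gap between $0$ and $\Delta_{k-i}$. The latter contains $I$ or $-I$, so the
former contains $\Delta_i$.

Choose $k$ to minimize $|\Delta_k|$. Then $\Delta_k$ is well inside the domain
of $\psi_k$. By the Koebe principle, for a small constant $c$, $f^k$ is
monotone on $(l,b+c|I|)$ and maps $(b,b+c|I|)$ to an interval shorter than
$\Delta_k$.

Now consider $\psi_p$. Its domain contains $(-b,b)$, since the $\Delta_i$ with
$0<i<p$ lie outside that interval. Suppose its right end is
$c_i\le b+c|I|$. Then $\Delta_i\subset(b,c_i)$, so
$|\Delta_{i+k}|<|\Delta_k|$ and hence $i+k>p$. For a repelling word this is
impossible, because $\Delta_{i+k}\supset\Delta_{i+k-p}$. For a channel, note
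that $f^{i+k}$ is monotone on the convex hull of $0$ and $\Delta_{p-i}$. There
$f^p$ has no fixed point and moves points toward $0$, since $f^i$ turns that
direction into the rightward one. So the image of the hull under $f^p$ has $0$
in its interior. This contradicts the monotonicity of $f^{p+1}$.

Consequently $G(x)=F(x^2)$, where $F^{-1}$ is an affine function of $\psi_p$
and has bounded distortion on an interval $J$ with $I$ well inside it. Say
$|F'|\asymp A$ there.

\emph{Critical value far away.} Suppose $\phi$ extends to an interval with
$I_m$ well inside it, for some $5\le m\le7$, and the word is repelling. Since
$\phi(I_m)\subset I_m$, the Koebe principle shows that $\phi^2$ extends to a
smaller such interval. It maps that interval into $I_2$, so every $\phi^j$
with $j\ge2$ extends to it and maps it into $I_j$. Hence $I_{j+m}$ is well
inside $I_j$, and we take $m_1=0$.

This applies unless $F^{-1}$ vanishes in $J$. So from now on assume
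$v=G(0)\in J$, as is always true for a channel. Then
\begin{equation}
|G'(x)|\asymp Ax\quad\text{for }0<x<x_*\;, \label{quad}
\end{equation}
where $G(x_*)$ is an end of $J$ and $x_*-r_6\gtrsim|I_6|$. For a repelling
word this gives $Az\gtrsim1$.

\emph{Decreasing $G$.} We show that $v-r_7\gtrsim|I_7|$, which returns us to
the previous case. Suppose $v-r_7\le\eta|I_7|$ with $\eta$ small. Then
Eq.~(\ref{quad}) holds on $(0,v)$. From $G(r_7)\ge0$ we get $Ar_7\lesssim1$,
and from $G(l_8)=r_7$ we get $Al_8^2\lesssim\eta r_7$. Therefore
$|(G^2)'|\lesssim\sqrt\eta$ on $[-l_8,l_8]$. Since $G^2(l_8)=l_6\in[0,l_8]$,
the map $G^2$ contracts this interval into itself. That would be an attracting
cycle.

\emph{Increasing $G$.} Here $v<0$ for a repelling word and $v>0$ for a
channel. In both cases $Ax_*^2\gtrsim|v|$. It follows that $A|v|\gtrsim1$,
since otherwise $G$ would contract $[-2|v|,2|v|]$ into itself. For a repelling
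word $z+|v|\asymp Az^2$. Using this when $Az$ is large, and $A|v|\gtrsim1$
when it is not, we find $|v|\gtrsim z$.

Let $\sigma=z$ for a repelling word and $\sigma=1/A$ for a channel. By
Eq.~(\ref{quad}) there is a constant $K\ge1$ such that $G(x)\ge2x$ and
$G(x)>-v$ for $K\sigma\le x\le r_6$. Let $m_1$ be the least $m\ge6$ with
$r_m\le2K\sigma$. This gives (G1).

For a repelling word, $(0,r_{m_1})$ is well inside $(v/2,r_{m_1}+cz)$. The
branch $\phi$ is defined on the latter, because $|I|\gtrsim|v|\gtrsim z$. Its
image lies in $(0,r_1)$ and, if $m_1\ge8$, in $(0,r_{m_1-1})$ by (G1).
Applying $\phi^j$ to both intervals shows that $V_{j+1}$ is well inside
$V_{j-7}$. This is (G2).

\emph{Long channels.} What remains is a version of Yoccoz's estimate for
almost parabolic maps \cite{FM99}. Rescale so that $A=1$. On $[0,r_{m_1}]$ the
first four derivatives of $G$ are then bounded. The displacement
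$\delta(x)=G(x)-x$ is $\gtrsim1$ at both ends. At $0$ it equals $v$. At
$r_{m_1}$ it is at least $K$ if $m_1>6$, since $G(r_{m_1})>2K$. If $m_1=6$,
the point $r_6$ reaches $r_1\ge x_*$ in five steps, which a small displacement
would not allow.

The orbit of $0$ needs about $N-m_1$ steps to cross the interval, and this
number is large. So the minimum $\epsilon=\delta(z)$ is small and is attained
at a definite distance from both ends. There $G'(z)=1$ and $G''(z)\ge0$. The
Schwarzian of $G$ is at most $-3/(2x^2)$, that of $x^2$, so
$G'''(z)\le\frac32G''(z)^2-c$. If $G''(z)$ were small, Taylor's formula would
make $\delta$ negative to the right of $z$. Hence $G''(z)\gtrsim1$. Since $G'$
has no positive local minimum, $\delta$ has no other interior local minimum,
and
\begin{equation}
\delta(x)\asymp\epsilon+(x-z)^2\quad\text{on }[0,r_{m_1}]\;.
\end{equation}
The number of steps across a subinterval is comparable to $\int dx/\delta$, up
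to an additive constant. Each side of $z$ therefore takes
$\asymp\epsilon^{-1/2}\asymp N-m_1$ steps, and $x$ is within $O(1/|x-z|)$
steps of one end. Taking $s$ to be a small constant proves (G3).

Only one word has $I_2$ unbounded: the constant word of the
orientation-preserving fixed point. For it $G(x)=ax^2-1$, $1\le z<2$, and the
orbit stays in $[-1,1]$. We may replace $I_m$ by $\phi^{m-1}((0,2z))$. Then
(G2) holds with $m_1=0$, because $\phi$ maps $(-1/2,3z)$ into $(0,2z)$.

\subsubsection{Counting Free Runs}

We need two estimates. Call a run \emph{outer} if its word is a channel or if
it enters to the right of the fixed point. The first estimate is that, for
$12\le m\le m_1-2$,
\begin{equation}
\rate\{\text{free outer runs with }M\ge m\}\lesssim\nu(m)+\nu(m-1)\;.
\label{outer}
\end{equation}

To prove it, put $U=(-r_m,r_m)$. In such a run let $t'$ be the phase-$0$ time
with $M(x_{t'})=m-1$, and let $t$ be the next visit to $U$. Different runs give
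different $t$. Each side of $D_{t'}$ still contains a point whose value of
$M(\cdot)$ differs from $m-1$ by $5$.

Suppose $U\not\subset D_t$. By (F2) its fold time precedes $t'$, so (F1)
applies to one of these points. Its run and the orbit's have different sizes,
so neither has ended before $t$, and the longer has at least four periods
left. Both points are in $U$ at time $t$, so that time has phase $0$. But then
$x_t>x_{t'}\ge r_m$, a contradiction.

Thus $x_t\in U\subset D_t$. By Eq.~(\ref{spread}) and (G1), a definite fraction
of all times with this property have $|x_t|>r_{m+1}$. At such a time the
preceding $p$ symbols are not $w$, since otherwise $D_t$ would lie to the right
of $G(0)$. So a run of size $m$ has its entry at $t$ or, if $x_t<0$, a run of
size $m-1$ has its entry at $t+p$. This proves Eq.~(\ref{outer}).

The second estimate concerns any intervals $V_1\supset V_2\supset\cdots$, each
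well inside the one before. We require $V_1\subset I_{12}$ and, for a channel,
$V_1\cap I_{N-2}=\emptyset$. For an entry $t$ let $k$ be the number of $V_j$
containing $x_t$. Let $W$ be the union of all folds of the $V_j$ that occur at
entries. Then
\begin{equation}
\langle\max\{k-1,0\}\rangle_w\lesssim\mu(W)+
\rate\{\text{entries in the left component of some }V_j\setminus V_{j+1}\}\;,
\label{nested}
\end{equation}
and moreover
\begin{equation}
\mu(W)\le
\begin{cases}
\rate\{\text{entries in }V_1\}&\text{for a repelling word,}\\
\nu(N)+\nu(N-1)&\text{for a channel.}
\end{cases}
\label{foldmass}
\end{equation}

We begin with Eq.~(\ref{foldmass}). Folds are nested, so it suffices to treat
one of them, $W'$, with $f^n(W')\subset V_1$. Its points share the critical
orbit's symbols at times $1$ through $n+12p-1$. For a repelling word, time $n$
is an entry for all of them. If $n>p$, this is because the preceding $p$
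symbols are those of the original entry. If $n\le p$, it is because $c_1$ does
not follow $w^\infty$ for $3p$ symbols.

For a channel, $c_n\in V_1$ forces $n>p$. Time $n$ is then the entry of a run
later than the critical orbit's initial one. Points of $W'$ thus follow the
whole initial run, and $W'\subset(-r_N,r_N)$. Each visit to this interval
starts a run of size $N$ or $N-1$, according to its sign.

For Eq.~(\ref{nested}), let $t'<t$ be successive free entries in $V_1$. We make
three observations.

First, if $U\subset W$ is symmetric and $s\ge t'$ is the first visit to $U$,
then $U\subset D_s$. Otherwise (F1) and (F2) give, as above, two runs that have
not ended before $s$, the longer with four periods left. Its position at time
$s$ lies in $W$, so $c_1$ follows $w^\infty$ for $3p$ symbols. This requires a
channel, with $s$ at phase $0$. But then $x_s\ge x_{t'}>r_N$, so $x_s\notin W$.

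Second, at time $t$ no $V_j$ has a fold time before $t'$. Otherwise, by (F1),
one side of $D_{t'}$ would share the orbit's symbols until $t+12p-1$. That is
past the end of the run entered at $t'$, contradicting its freeness.

Third, let $V_1,\ldots,V_{k'}$ be those intervals that contain $x_t$ but are
not contained in $D_t$. Their folds $W_j$ decrease with $j$. If $V_j$ and
$V_{j+1}$ have the same fold time, the Koebe principle gives
$W_{j+1}\subset\theta W_j$ for a constant $\theta<1$. If not, an iterate maps
$W_{j+1}$ into $W_j$, so $\mu(W_{j+1})\le\mu(W_j)$. The first observation puts
$W_{j+1}$ in the support of $\mu$, and hence $W_{j+1}\subset W_j$.

Now suppose there are $d$ distinct fold times. Each is a visit to $W$ during
$[t',t)$, and $W_{k'}\subset\theta^{k'-d}W$. Applying the first observation to
each $\theta^iW$ gives
\begin{equation}
k'\le\#\{s\in[t',t):x_s\in W\}
+\#\{(s,i):s\in[t',t),\ i\ge1,\ x_s\in\theta^iW\subset D_s\}\;.
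\end{equation}
Per unit time, the first count is at most $\mu(W)$. By Eq.~(\ref{spread}) the
second is $\lesssim\sum_i\mu(\theta^iW\setminus\theta^{i+1}W)\le\mu(W)$.
Finally, $k-1\le k'+\#\{j:V_j\subset D_t,\ x_t\in V_{j+1}\}$. Applying
Eq.~(\ref{spread}) to each past that does not end in $w$ bounds this last count
by the last term of Eq.~(\ref{nested}).

\subsubsection{The Forbidden Region}

We can now prove Eq.~(\ref{budget}). Free runs with $M\ge T/p-2$ fall into
three groups.

For outer runs with $M\le2m_1$, describe $M$ directly and take $\ell=M$.
Multiply Eq.~(\ref{outer}) by $m$ and sum over $T/(16p)\le m\le m_1-2$. Each
such run is counted for all $m\in[M/8,M/4]$, and so with weight $\gtrsim M^2$.
This gives Eq.~(\ref{budget}) for the group.

For the remaining runs of a repelling word, again take $\ell=M$. These enter
every $V_j$ of (G2) with $j\le M/2$. Equations (\ref{nested}) and
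(\ref{foldmass}), applied to $V_j,V_{j+8},\ldots,V_{2j}$, give
\begin{equation}
j\,\rate\{\text{these runs with entry in }V_{2j}\}\lesssim\sum_{M\ge j}\nu(M)\;.
\end{equation}
Multiply by $j$ and sum over powers of two with $j\ge T/(16p)$. Again each run
receives weight $\gtrsim M^2$, while the right side sums to at most a constant
times that of Eq.~(\ref{budget}).

For the remaining runs of a channel, $N\ge M>2m_1$. Describe the smaller of
$N-M$ and $M-m_1$. By (G3) we may take $\ell=1+k$. Both terms on the right of
Eq.~(\ref{nested}) count runs of size $\gtrsim N$. Multiplying that equation by
$N\ge M$ gives Eq.~(\ref{budget}). The proof of Eq.~(\ref{main}) is complete.

\subsubsection{Band Mergings}

At the $n$th band merging, $f^{2^n}$ on the central band rescales to a map
$g(x)=F(x^2)$ of $[-1,1]$ with $g(0)=-1$ and $g(1)=1$. It has an invariant
density \cite{Mi81}. The real bounds for renormalization state that $F'$,
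$1/F'$, and $F''$ are bounded independently of $n$ \cite[Sec.~VI.2]{MS93}.
Also $g'(1)\ge1+c$, since the intervals in (G2) shrink geometrically.
Conditioning on the band gives $\EE\le n+\EE(g)$, and $\hmu\le2^{-n}$. So it
suffices to bound $\EE(g)$.

Every inverse branch of $g$ is defined on all of $(-1,1)$ and has $|\psi'|$
convex. The invariant density of $g$, and its conditional density given any
finite past, are limits of sums of such functions. They are therefore convex.
A convex probability density on $(-1,1)$ is at most $1/[2(1-|x|)]$. Comparing
the conditional laws with the uniform law, we see that $\EE(g)$ is at most the
mean of $-\log_2(1-|x|)$.

Convexity also gives $\Prob(|x|<\epsilon)\le\epsilon$, and hence
$\Prob(x<-1+\epsilon)\lesssim\sqrt\epsilon$. For small $\epsilon$, invariance
gives $\Prob(x>1-\epsilon)\le\Prob(x>1-\epsilon/\lambda)+C\sqrt\epsilon$ with a
constant $\lambda>1$. Iterating, $\Prob(x>1-\epsilon)\lesssim\sqrt\epsilon$.
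The mean is thus bounded, as required.

\subsection{Tent Map}

For the tent map we can find the whole diagram. Take $\sqrt2\le a\le2$ and
define Hofbauer's intervals \cite{Ho80} as follows. Let $B_2=[c_2,c_1]$. If $0$
is interior to $B_n$, let $B_{n+1}=[c_{n+1},c_1]$. Otherwise let
$B_{n+1}=f(B_n)$. The ends of $B_n$ are $c_n$ and $c_{\beta(n)}$, where
$\beta(2)=1$ and $\beta(n+1)$ is $1$ in the first case and $\beta(n)+1$ in the
second. For $n\ge2$ put
\begin{equation}
d_n=|B_n|,\quad
u_n=\sum_{k\ge0}(-1)^k\!\!\sum_{m:\,\beta^k(m)=n}\!\!a^{-m},\quad
R=\sum_nu_n{\bf 1}_{B_n},\quad Z=\sum_nu_nd_n\;.
\label{weights}
\end{equation}
\emph{Then, in natural units,}
\begin{equation}
\EE=\ln Z-\frac1Z\Big[\int R\ln R\,dx+\sum_nu_nd_n\ln d_n\Big]\;.
\label{series}
\end{equation}
\emph{The rest of the diagram follows from $\EE(a)=\EE(a^2)+\ln2$ for
$a\le\sqrt2$. The function $\EE(a)$ is continuous on $(1,2]$ and has no finite
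left derivative at any point. On compact subsets of $(\sqrt2,2]$, for small
$t>0$,}
\begin{equation}
|\EE(a+t)-\EE(a)|\lesssim t\ln^2(1/t)\;. \label{modulus}
\end{equation}
\emph{At each $a\in(\sqrt2,2)$ with a periodic critical point,
$\EE(a+t)-\EE(a)\asymp t\ln^2(1/t)$ as $t\downarrow0$.}

\subsubsection{The Exact Curve}

Cutting $B_n$ at $0$ and applying $f$ yields $B_{n+1}$ and, if there is a cut,
$B_{\beta(n)+1}$. Also $B_n\subset B_{\beta(n)}$ when $\beta(n)\ge2$
\cite{Ho80}. A point uniform on $B_n$ is uniform on the next interval, given
its symbol. So the index $n$ is a Markov chain. (Bruin and Kalle build natural
extensions in this way \cite{BK13}.)

Let $P_k$ be the number of monotone pieces of $f^k$ on $B_2$. Their images have
total length $\asymp a^k$. A short interval is cut at most once in three steps,
since $c_1$ and $c_2$ are far from $0$. Hence $P_{k+3}\le2P_k+Ca^k$, and
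$P_k\lesssim a^k$ because $a^3>2$. A piece with index $n$ at time $k$ has an
end created $n$ steps earlier, so there are $\lesssim a^{k-n}$ of them.
Averaging over $k$ yields a stationary law $\pi_n\lesssim a^{-n}d_n$.

Give each end of $B_n$ the weight $\pi_n/d_n$, and call $n$ and $\beta(n)$
their ages. Each end passes to exactly one successor, with its age increased by
one and its weight divided by $a$. So the total weight at age $n$ is
$\kappa a^{-n}$, for some $\kappa\lesssim1$. Setting $u_n=\pi_n/(\kappa d_n)$,
this reads
\begin{equation}
u_n+\sum_{m:\,\beta(m)=n}u_m=a^{-n}\;. \label{ages}
\end{equation}
Iteration gives Eq.~(\ref{weights}). Thus $Z=1/\kappa\asymp1$. The invariant
density is $\rho=R/Z$, and its variation is uniformly bounded.

Let $\rho_L$ be $\rho$ averaged over each length-$L$ cylinder. Let $d^{(L)}$ be
the length of the image under $f^L$ of the cylinder of the last $L$ symbols.
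That word has probability $\rho_La^{-L}d^{(L)}$, so
\begin{equation}
H(L)-L\ln a=-\int\rho_L\ln\rho_L\,dx-\overline{\ln d^{(L)}}\;,
\end{equation}
where the bar denotes the stationary mean. If the current index is $n$, then
$d_n\le d^{(L)}\le2$. When $n\le L$ we have $d^{(L)}=d_n$, since both ends were
created within the word. Therefore the right side converges to
Eq.~(\ref{series}), uniformly in $a$.

Bounded variation and uniqueness make $\rho$ continuous in $L^1$ as a function
of $a$. So each $H(L)$ is continuous, and hence so is $\EE$.

For $a\le\sqrt2$ every second symbol is constant, and the others come from a
linear copy of the map with slope $a^2$. The past and the future each determine
the parity. This adds one bit, proving the scaling relation and extending
continuity to $(1,2]$.

\subsubsection{Varying the Slope}

Now restrict $a$ to a compact subinterval of $(\sqrt2,2]$, on which constants
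may depend. Some bounded $n$ has $u_nd_n\gtrsim1$, and $u_{n+1}\ge u_n/a$. So
$u_n\asymp a^{-n}$ for all but boundedly many $n$. An interval grows by a factor
of at least $a^2/2$ every two steps until it is cut twice in a row, after which
it covers $B_2$. Since $R(f(x))\ge R(x)/a$, it follows that $R\asymp1$ on $B_2$.

Call a maximal parameter interval on which $c_1,\ldots,c_{n-1}$ do not vanish
an \emph{$n$-window}. On it $\beta(2),\ldots,\beta(n)$ are constant. Let
$\varepsilon_n$ be the sign of $(f^{n-1})'(c_1)$, and let
$v_n=\varepsilon_n\,dc_n/da$ be the outward speed of an end of age $n$. Then
\begin{equation}
v_{n+1}=av_n+\varepsilon_nc_n\;,\qquad
(v_1,v_2,v_3,v_4)=(0,\;1,\;2a-1,\;3a^2-2a-1)\;. \label{speed}
\end{equation}
For $a\ge3/2$ we have $v_4>1/(a-1)$. For $a<3/2$ we have $\varepsilon_4c_4>0$
and $v_5>3>1/(a-1)$. So the $v_n$ increase strictly and $v_n\asymp a^n$ for
$n\ge2$, a known growth estimate \cite{BM96}. Equation (\ref{speed}) also shows
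that $a^{-n}v_n$ has derivative $O(n)$.

In particular $d_n'=v_n+v_{\beta(n)}\asymp a^n$, and $n$-windows have length
$\lesssim a^{-n}$. At the left end $b>\sqrt2$ of an $n$-window, some first
$c_j$ with $j<n$ crosses $0$ outward. Just beyond it, $d_{j+1}=a|c_j|$ is near
zero. Since $d_{i+1}\le ad_i$ always, $d_n$ tends to zero there too, and
\begin{equation}
d_n\asymp a^n(a-b)\quad\text{on the window.} \label{window}
\end{equation}

Let $\widetilde\EE$ be Eq.~(\ref{series}) with only the terms $m\le L$ kept in
Eq.~(\ref{weights}). Each $m$ contributes $a^{-m}$ times an alternating sum over
the nested intervals $B_m\subset B_{\beta(m)}\subset\cdots$. That sum is bounded
for each of ${\bf 1}_B$, $|B|$, and $|B|\ln|B|$. Hence
$|\EE-\widetilde\EE|\lesssim a^{-L}$ for large $L$.

On an $L$-window we can differentiate. The factors $a^{-m}$ contribute $O(1)$.
By Eq.~(\ref{ages}), which the truncated weights also obey, $R$ has a jump of
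size $a^{-j}$ at $c_j$, moving outward with speed $v_j$. The result, with
truncated quantities throughout, is
\begin{equation}
Z\widetilde\EE'=\sum_{j=3}^L\Big[u_jd_j'\Big(\ln\frac{Z}{d_j}-\widetilde\EE\Big)
-a^{-j}v_j\big(1+\ln R(c_j)\big)\Big]+O(1)\;. \label{deriv}
\end{equation}
Either one-sided value of $R(c_j)$ may be used. The coefficients $u_jd_j'$ are
bounded. They are $\gtrsim1$ except for boundedly many $j$ at the two ends of
the sum.

Write $\slope(J)$ for the difference quotient of $\EE$ across a parameter
interval $J$. Suppose that $J$ lies in an $n$-window and
$|J|\asymp a^{-n-m}$, and take $L=n+3m$. Let $P_j$ now count the $j$-windows
meeting $J$. Their images under $a\mapsto c_j$ have total length
$\asymp a^{j-n-m}$, and one with a short image splits at most once in three
steps. Thus $P_j\lesssim2^{(j-n)/3}+a^{j-n-m}$ for $n\le j\le L$, and
$P_L\lesssim a^{2m}$.

Since $\EE$ is continuous, the jumps of $\widetilde\EE$ on $J$ total
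$\lesssim P_La^{-L}\lesssim|J|$. Also, the fraction of $J$ on which $d_j<s$ is
$\lesssim sP_ja^{n+m-j}$. Writing $\langle\cdot\rangle_J$ for the average over
$J$, we conclude that
\begin{equation}
\slope(J)=\langle\widetilde\EE'\rangle_J+O(1)\;,\qquad
\langle\ln(2/d_j)\rangle_J\lesssim1+m+\max\{n-j,0\}\;. \label{average}
\end{equation}

The entire parameter range is one $3$-window. So for any $J$ of length
$\asymp a^{-N}$, Eqs.~(\ref{deriv}) and (\ref{average}) give
\begin{equation}
c\sum_{j=3}^N\langle\ln(2/d_j)\rangle_J-CN\;\le\;\slope(J)\;\le\;CN^2\;.
\label{coarse}
\end{equation}
This proves Eq.~(\ref{modulus}). If the critical point has period $p$ at the
left end of $J$, then $d_j\lesssim a^{j-N}$ on $J$ for $j>p$, by
Eq.~(\ref{window}). The sum is then $\gtrsim N^2$, which proves sharpness.

\subsubsection{Nondifferentiability}

A dense set of singular points does not by itself exclude derivatives
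elsewhere. Suppose, then, that $\EE$ has a finite left derivative at
$a_0\in(\sqrt2,2]$. We will find two intervals near $a_0$ whose slopes differ by
a fixed amount. Constants may depend on $a_0$ and on the supposed derivative.

For large $N$ the slope across $[a_0-a_0^{-N},a_0]$ is bounded. By
Eq.~(\ref{coarse}) this interval contains a parameter $a_*$, with nonperiodic
critical point, at which $\sum_{j=3}^N\ln(2/d_j)\lesssim N$. Hence at least
$N/4$ of the $n\in[N/2,N]$ have $d_n(a_*)\gtrsim1$. For each such $n$ let $b$ be
the left end of the $n$-window of $a_*$, and put
\begin{equation}
t=(a_*-b)/2\;,\qquad J_m=[b,\,b+a_*^{-m}t]\;.
\end{equation}
By Eq.~(\ref{window}), $t\asymp a_*^{-n}$.

We next choose $n$ so that the terms $\ln R(c_j)$ vary little. Let $\Omega_n$ be
the sum of $a_*^{-i}$ over pairs of distinct $i,j\le n$ for which $c_i=c_j$
somewhere in $J_0$. Since $R$ has a jump $a^{-i}$ at $c_i$, the oscillations of
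$\ln R(c_j)$ on $J_0$, summed over $j\le n$, are $\lesssim1+\Omega_n$. The
speeds $v_i$ and $v_j$ differ, so a given pair coincides at most once in the
$\max\{i,j\}$-window of $a_*$. Each parameter lies in boundedly many of the
intervals $J_0=[a_*-2t,a_*-t]$. Therefore $\sum_n\Omega_n\lesssim N$, and we can
choose an $n$ with $\Omega_n\lesssim1$.

Now fix $m$ and compare $J_m$ with $J_0$ using Eqs.~(\ref{deriv}) and
(\ref{average}). For $j\le n$, replace $u_jd_j'$, $a^{-j}v_j$, $Z$, and
$\widetilde\EE$ by their untruncated values at $a_*$. The first two change by
$O(a^{j-n}+na^{-n})$ and the last two by $O(n^2a^{-n})$. For large $N$ the total
error is $O(1+m)$.

After this replacement, the terms $\ln(1/d_j)$ with $j\le n$ have nonnegative
constant coefficients and decrease with $a$. Their average on $J_m$ is thus at
least their average on $J_0$. The averages of the terms $\ln R(c_j)$ with
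$j\le n$ differ by $O(1)$ in total.

Terms with $j>n$ occur only for $J_m$. There $d_j\lesssim a^{j-n-m}$, so those
with $j\le n+m$ contribute at least $cm^2-C(1+m)$. The rest contribute at least
$-C(1+m)$. Altogether,
\begin{equation}
\slope(J_m)-\slope(J_0)\ge cm^2-C(1+m)\;.
\end{equation}
Choose $m$ so that the right side exceeds $1$, and let $N\to\infty$. Both
intervals lie to the left of $a_0$, at a distance at most a fixed multiple of
their lengths. Both slopes must then converge to the left derivative, a
contradiction. The scaling relation carries the conclusion to all of $(1,2]$.

\section{Discussion and Conclusion}
\label{discussion}

For the tent map, in bits, $\EE-\log_2(1/\hmu)$ is a continuous, nowhere
differentiable function of $\log_2\hmu$ with period one. It vanishes at the band
mergings, so Eq.~(\ref{merge}) is correct everywhere up to a bounded
oscillation. The oscillation can be negative. At $a=(1+\sqrt5)/2$ the symbols
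form a two-state Markov chain whose rarer symbol has probability $1/(1+a^2)$.
This gives $\EE\approx0.16$ bits, whereas $\log_2(1/\hmu)\approx0.53$.

For the logistic map, the same logarithm bounds the diagram from below, uniformly
over all parameters with an invariant density. This makes one of the contrasts
drawn in Ref.~\cite{FMC08} a theorem. Markov chains and Ising chains in a field
include all biased coins, and so reach $\EE=0$ at every entropy rate. The gap
between these points and the logistic diagram grows without bound as
$\hmu\to0$. Nor is the bound a consequence of having a single hump. An
asymmetric tent map of full height also generates a biased coin. The proof used
the symmetry of the map and its negative Schwarzian derivative.

Several questions remain. We have not evaluated the constant in
Eq.~(\ref{main}), so the bound describes the low-entropy end of the forbidden
region and not its exact boundary. At the tent map's band mergings we proved
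continuity, but not Eq.~(\ref{modulus}) from the right. The cellular automaton
and two-dimensional Ising diagrams of Ref.~\cite{FMC08} are outside the reach of
these methods.

Thus, although complexity is not a universal function of entropy, the two
standard families of chaotic maps obey a common constraint. To produce one bit
every $T$ steps, they must store at least $\log_2T-C$ bits.

\end{document}
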